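\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[left=2.2cm,top=2.3cm,right=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\CH}{C_{\mathrm H}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{The exact range of the pointwise Hardy inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the exponents $1<p<\infty$ for which an open set satisfies a pointwise $p$-Hardy inequality, without assuming a Poincar\'e inequality. This yields a necessary and sufficient condition for self-improvement, with a gain of optimal order. The main step shows that the inequality forces the visible boundary to have codimension less than $p$.
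\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a nonempty proper open subset of a metric measure space $X=(X,d,\mu)$, and write $\delta(x)=d(x,\Omega^c)$. We study the range of exponents in the \emph{pointwise $p$-Hardy inequality}
\begin{equation}\label{e.hardy}
|u(x)|\le \CH\,\delta(x)\,\M_{p,\kappa\delta(x)}g(x),\qquad x\in\Omega.
\end{equation}
Here $u$ is a Lipschitz function vanishing outside $\Omega$, $g$ is a bounded upper gradient of $u$, and $\M_{p,r}$ is the restricted maximal operator of Section~\ref{s.notation}. Eriksson-Bique and V\"ah\"akangas \cite{EV} showed that \eqref{e.hardy} persists for some exponent $q<p$ if $X$ is proper, quasiconvex and doubling and supports a $p_0$-Poincar\'e inequality with $p_0<p$. It is natural to ask whether the Poincar\'e inequality is needed, and how far the exponent can be lowered.

The Poincar\'e inequality cannot simply be omitted; see Example~\ref{x.closed}. What is needed in its place is the \emph{$p$-oscillation condition}
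\begin{equation}\label{e.osc}
|u(x)-u(y)|\le C\,\delta(x)\bigl(\M_{p,\kappa\delta(x)}g(x)+\M_{p,\kappa\delta(y)}g(y)\bigr),
\qquad d(x,y)\le\theta\delta(x),
\end{equation}
for some small $\theta>0$. This condition asks for no decay as $y\to x$. It follows from a $p$-Poincar\'e inequality on small balls in $\Omega$, and also from \eqref{e.hardy} itself. Our main result, Theorem~\ref{t.main}, states that for $1<p<\infty$
\[
\eqref{e.hardy}\text{ holds}\quad\Longleftrightarrow\quad \eqref{e.osc}\text{ holds and }p>s(\Omega),
\]
where $s(\Omega)$ is the codimension of the visible boundary. We assume only a doubling condition for balls centered in $\Omega$; the space need not be complete or connected. It follows that \eqref{e.hardy} self-improves \emph{if and only if} \eqref{e.osc} holds with a smaller exponent; see Theorem~\ref{t.improve}. We also bound $p-s(\Omega)$ from below by an explicit multiple of $\CH^{-p/(p-1)}$, and show that this power is optimal. Finally, the $L^p$-norm in the hypothesis of self-improvement can be replaced by the norm of a rearrangement-invariant space $Y$ precisely when $Y\not\subset L^{p,1}$; see Theorem~\ref{t.ri}. We do not characterize the case $p=1$.

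Inequality \eqref{e.hardy} goes back to Haj{\l}asz \cite{Ha} and Kinnunen--Martio \cite{KM}. Under a global Poincar\'e inequality it is equivalent to uniform $p$-fatness of $\Omega^c$ by Korte--Lehrb\"ack--Tuominen \cite{KLT}. Uniform fatness self-improves by Lewis' theorem \cite{Le} and its metric versions \cite{BMS,LTV}, and in that setting the range of exponents is governed by the codimension of $\Omega^c$; see \cite{KLT,L14,CV}. The most general self-improvement theorem for \eqref{e.hardy} that we know of is due to Eriksson-Bique--Lehrb\"ack--V\"ah\"akangas \cite{ELV}. It allows weights and assumes a $p_0$-Poincar\'e inequality only inside $\Omega$. Both it and the main theorem of \cite{EV} are special cases of Theorem~\ref{t.improve}. For Poincar\'e inequalities, self-improvement beyond the Lebesgue scale was studied by DeJarnette \cite{DeJ} and in unpublished work of Mal\'y reported in \cite{E}.

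The visible boundary was introduced by Koskela--Lehrb\"ack \cite{KL}, who proved that its largeness suffices for pointwise Hardy inequalities in $\R^n$ with the weight $\delta^\beta$. For $\beta<p-1$, a converse follows from work of Lehrb\"ack \cite{L09} and Azzam \cite{Az}. That route shows that a thick boundary has a large visible part, as do \cite{KNN,GK,EGKS}, and it is not available for $\beta\ge p-1$. We obtain visibility from the Hardy inequality directly. In particular, Corollary~\ref{c.euclid} shows that the Koskela--Lehrb\"ack condition is necessary for every $\beta\ge0$.

Section~\ref{s.notation} fixes the setting. In Section~\ref{s.chains} we define $s(\Omega)$ and prove the sufficiency part of the main result, adapting the chaining and covering arguments of \cite{HK,KL,L14}. The necessity part, which is the principal new step, is in Section~\ref{s.key}. It borrows from \cite{E,EV} a localized weak type estimate and the idea of restarting at a point where a maximal function is small. Test functions built from the points reachable by chains also appear in \cite{GK,EGKS}. Section~\ref{s.main} contains the main results and the examples.

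\section{Notation and auxiliary results}\label{s.notation}

Throughout, $(X,d)$ is a metric space, $\emptyset\ne\Omega\subsetneq X$ is open, and $\delta(x)=d(x,X\setminus\Omega)$. Balls $B(x,r)$ are open, and $\lambda B(x,r)=B(x,\lambda r)$. We assume that $\mu$ is a Borel measure on $X$ with $0<\mu(B(x,r))<\infty$ for $x\in\Omega$ and $r>0$, and that
\begin{equation}\label{e.doubling}
D_K=\sup\left\{\frac{\mu(B(x,2r))}{\mu(B(x,r))}: x\in\Omega,\ 0<r\le K\delta(x)\right\}<\infty
\qquad\text{for every }K\ge1.
\end{equation}
This is the semilocal doubling condition of \cite{ELV}. It holds for every doubling measure. Weights are regarded as part of $\mu$. The letters $C$ and $c$ denote positive constants that may depend on the exponents and on the constants in the hypotheses, but not on points, radii or functions.

Let $\Lip_0(\Omega)$ be the set of Lipschitz functions on $X$ that vanish outside $\Omega$. A Borel function $g\ge0$ is an \emph{upper gradient} of $u$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ with endpoints $x$ and $y$. If $u$ is Lipschitz, then every Borel majorant of
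\[
\Lip u(x)=\limsup_{y\to x}\frac{|u(x)-u(y)|}{d(x,y)}
\]
is an upper gradient of $u$; we put $\Lip u=0$ at isolated points. For a Borel function $g\ge0$, $x\in\Omega$ and $1\le p<\infty$, let
\[
\M_{p,r}g(x)=\sup_{0<t<r}\biggl(\fint_{B(x,t)}g^p\,d\mu\biggr)^{1/p}.
\]
The noncentered operator used in \cite{EV} is discussed in Remark~\ref{r.compare}.

More generally, let $Y$ be a rearrangement-invariant Banach function space on $(0,1)$, normalized by $\|1\|_Y=1$; see \cite{BS}. For a ball $B$ and $0<\tau<1$ we write
\[
g_B^*(\tau)=\inf\bigl\{a\ge0:\mu(\{y\in B:g(y)>a\})\le\tau\mu(B)\bigr\},\qquad
\M_{Y,r}g(x)=\sup_{0<t<r}\|g^*_{B(x,t)}\|_Y.
\]
Thus $\M_{L^p,r}=\M_{p,r}$. The Lorentz norm of a nonincreasing $h\ge0$ is $\|h\|_{L^{p,1}}=\frac1p\int_0^1h(\tau)\tau^{1/p-1}\,d\tau$.

\begin{definition}
Let $1\le p<\infty$. The set $\Omega$ satisfies a \emph{pointwise $p$-Hardy inequality} if there are $\CH>0$ and $\kappa\ge1$ such that \eqref{e.hardy} holds for all $u\in\Lip_0(\Omega)$ and all bounded upper gradients $g$ of $u$. The \emph{pointwise $Y$-Hardy inequality} is defined in the same way with $\M_{Y,\kappa\delta(x)}$.

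The set $\Omega$ satisfies the \emph{$p$-oscillation condition} if there are $C>0$, $\kappa\ge1$ and $0<\theta\le1/2$ such that \eqref{e.osc} holds for the same $u$ and $g$, whenever $x,y\in\Omega$ and $d(x,y)\le\theta\delta(x)$.
\end{definition}

By H\"older's inequality, both conditions become weaker as $p$ increases. Testing with $u=\delta$ and $g=1$ shows that $\CH\ge1$.

We say that $\Omega$ supports a \emph{local $p$-Poincar\'e inequality} if there are $C>0$, $\lambda\ge1$ and $0<\theta_1\le1$ such that
\[
\fint_B|u-u_B|\,d\mu\le Cr\biggl(\fint_{\lambda B}g^p\,d\mu\biggr)^{1/p},\qquad u_B=\fint_Bu\,d\mu,
\]
for all balls $B=B(x,r)$ with $x\in\Omega$ and $r\le\theta_1\delta(x)$, all Lipschitz functions $u$ on $X$, and all bounded upper gradients $g$ of $u$.

\begin{lemma}\label{l.osc}
Let $1\le p<\infty$. The $p$-oscillation condition follows from a pointwise $p$-Hardy inequality, and it also follows from a local $p$-Poincar\'e inequality.
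\end{lemma}

\begin{proof}
For the first claim, use $|u(x)-u(y)|\le|u(x)|+|u(y)|$ and $\delta(y)\le2\delta(x)$.

For the second, telescoping over the balls $B(z,2^{-j}t)$ gives
\[
|u(z)-u_{B(z,t)}|\le Ct\,\M_{p,2\lambda\delta(z)}g(z),\qquad z\in\Omega,\quad 0<t\le\theta_1\delta(z).
\]
Let $r=\theta_1\delta(x)/4$ and $d(x,y)\le r$. We apply this estimate with $(z,t)=(x,2r)$ and with $(z,t)=(y,r)$. Since $B(y,r)\subset B(x,2r)\subset B(y,3r)$, doubling and the Poincar\'e inequality on $B(x,2r)$ give $|u_{B(y,r)}-u_{B(x,2r)}|\le Cr\M_{p,2\lambda\delta(x)}g(x)$. The three estimates add up to \eqref{e.osc}.
\end{proof}

We need the following form of the weak type inequality.

\begin{lemma}\label{l.cover}
Let $K\ge1$ and $\Lambda>0$, let $h\ge0$ be a Borel function, and let $U$ be a ball centered in $\Omega$. Suppose that every point $y$ of a set $F\subset\Omega$ is the center of a ball $B(y,r_y)\subset U$ with
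\[
r_y\le K\delta(y)\qquad\text{and}\qquad\fint_{B(y,r_y)}h\,d\mu>\Lambda.
\]
Then $F$ is contained in an open set of measure at most $D_{2K}^2\Lambda^{-1}\int_Uh\,d\mu$.
\end{lemma}

\begin{proof}
The radii are bounded. By the proof of the basic covering theorem \cite[Theorem 1.2]{He}, there is a disjoint subfamily $\{B_i\}$ such that each $B(y,r_y)$ meets some $B_i$ of radius at least $r_y/2$. The subfamily is countable since $\mu(U)<\infty$. Hence $F\subset\bigcup_i4B_i$, and
\[
\sum_i\mu(4B_i)\le D_{2K}^2\sum_i\mu(B_i)\le D_{2K}^2\Lambda^{-1}\int_Uh\,d\mu.\qedhere
\]
\end{proof}

\section{Chains and the visible boundary}\label{s.chains}

Since $X$ need not contain any curves, we describe visibility by chains of points. Let $\overline X$ be the completion of $X$. For $w\in\overline X$ we keep the notation $B(w,r)=\{y\in X:d(y,w)<r\}$.

\begin{definition}
Let $0<\theta\le1/2$ and $A\ge1$. A \emph{$(\theta,A)$-chain} from $x\in\Omega$ is a sequence $(z_i)_{i\ge0}$ in $\Omega$ such that $z_0=x$, $\delta(z_i)\to0$, and
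\[
d(z_i,z_{i+1})\le\theta\delta(z_i),\qquad\sum_{j\ge i}d(z_j,z_{j+1})\le A\delta(z_i)\qquad\text{for all }i\ge0.
\]
Every such chain converges in $\overline X$. The \emph{visible boundary} $\partial_{\theta,A}(x)$ is the set of all their limits.
\end{definition}

If $w$ is the limit of such a chain, then $d(z_i,w)\le A\delta(z_i)$ for all $i$, and $\delta(y)\le d(y,w)$ for all $y\in X$.

For $F\subset\overline X$ and $s,R>0$, the Hausdorff content of codimension $s$ is
\[
\Ha^{-s}_R(F)=\inf\sum_i\frac{\mu(B(w_i,r_i))}{r_i^s}.
\]
The infimum is over all finite or countable families with $w_i\in F$ and $0<r_i\le R$ that cover $F$, in the sense that each $w\in F$ satisfies $d(w,w_i)<r_i$ for some $i$.

\begin{definition}
Let $s>0$. We say that $\Omega$ is \emph{$s$-visible} if for every $0<\theta\le1/2$ there are $A\ge1$ and $c>0$ such that
\begin{equation}\label{e.visible}
\Ha^{-s}_{\delta(x)}\bigl(\partial_{\theta,A}(x)\bigr)\ge c\,\frac{\mu(B(x,\delta(x)))}{\delta(x)^s}\qquad\text{for all }x\in\Omega.
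\end{equation}
We set $s(\Omega)=\inf\{s>0:\Omega\text{ is $s$-visible}\}$, with $\inf\emptyset=\infty$.
\end{definition}

Clearly $s$-visibility becomes weaker as $s$ increases. Although \eqref{e.doubling} concerns only balls centered in $\Omega$, it passes to visible points.

\begin{lemma}\label{l.visdoubling}
Let $w\in\partial_{\theta,A}(x)$, $0<r\le\delta(x)$ and $K\ge1$. Then $B(w,r)$ contains a ball $B(z,\delta(z))$ with $\delta(z)>r/(4A)$, and $\mu(B(w,Kr))\le C\mu(B(w,r))$, where $C$ depends only on $K$, $A$ and the constants in \eqref{e.doubling}.
\end{lemma}

\begin{proof}
Take a $(\theta,A)$-chain from $x$ to $w$, and let $z=z_i$ be its first point with $\delta(z_i)\le r/(2A)$. Then $i\ge1$, so $\delta(z)\ge\delta(z_{i-1})/2>r/(4A)$. Since $d(z,w)\le r/2$, we have
\[
B(z,\delta(z))\subset B(w,r)\subset B(w,Kr)\subset B\bigl(z,4A(K+1)\delta(z)\bigr).
\]
Now apply \eqref{e.doubling} at $z$.
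\end{proof}

The next lemma is a version of the sufficient condition in \cite{KL,L14}, with the oscillation condition in place of a Poincar\'e inequality.

\begin{lemma}\label{l.sufficient}
Let $1\le q<\infty$. If $\Omega$ satisfies the $q$-oscillation condition and $s(\Omega)<q$, then $\Omega$ satisfies a pointwise $q$-Hardy inequality.
\end{lemma}

\begin{proof}
Let the oscillation condition hold with parameters $\theta_0$ and $\kappa$, and put $\theta=\theta_0/10$. Choose $0<s<q$ and $A$ such that \eqref{e.visible} holds for this $\theta$. Fix $u\in\Lip_0(\Omega)$, a bounded upper gradient $g$ of $u$, and $x\in\Omega$. Write $\rho=\delta(x)$ and
\[
G(y)=\biggl(\fint_{B(y,3\kappa\delta(y))}g^q\,d\mu\biggr)^{1/q},\qquad y\in\Omega.
\]

We first note that for each $y\in\Omega$ there is $y^*\in W=B(y,\theta\delta(y))$ with
\begin{equation}\label{e.star}
\M_{q,\kappa\delta(y^*)}g(y^*)\le CG(y).
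\end{equation}
Indeed, $B(z,\kappa\delta(z))\subset B(y,3\kappa\delta(y))$ for $z\in W$. By Lemma~\ref{l.cover} and doubling, the points $z\in W$ with $(\M_{q,\kappa\delta(z)}g(z))^q>\Lambda$ lie in a set of measure at most $C\Lambda^{-1}G(y)^q\mu(W)$. If $G(y)>0$, take $\Lambda$ to be a large multiple of $G(y)^q$. If $G(y)=0$, take $y^*=y$.

Let $w\in\partial_{\theta,A}(x)$ be the limit of a $(\theta,A)$-chain $(z_i)$ from $x$. We select a subsequence. Put $y_0=x$, and let $y_{m+1}$ be the first point of the chain after $y_m$ whose distance from $y_m$ exceeds $\theta\delta(y_m)$. It exists because $\delta(z_i)\to0$. Then
\[
\theta\delta(y_m)<d(y_m,y_{m+1})\le3\theta\delta(y_m).
\]
The tails $T_n=\sum_{m\ge n}\delta(y_m)$ therefore satisfy $T_n\le(A/\theta)\delta(y_n)$. Hence $T_{n+1}\le(1-\theta/A)T_n$, and
\begin{equation}\label{e.decay}
\delta(y_n)\le(A/\theta)(1-\theta/A)^n\rho.
\end{equation}
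Let $y_0^*=x$, and choose $y_m^*$ as in \eqref{e.star} for $m\ge1$. We have
\[
d(y_m^*,y_{m+1}^*)\le6\theta\delta(y_m)\le\theta_0\delta(y_m^*).
\]
Also $u(y_m^*)\to0$, since $u\in\Lip_0(\Omega)$. Summing the oscillation inequalities for consecutive points gives
\begin{equation}\label{e.sum}
|u(x)|\le C\rho\,\M_{q,\kappa\rho}g(x)+C\sum_{m\ge1}\delta(y_m)G(y_m).
\end{equation}

Put $K=(3\kappa+A)A/\theta$ and
\[
N(w)=\sup_{0<r\le K\rho}r^s\fint_{B(w,r)}g^q\,d\mu.
\]
The radius $r_m=(3\kappa+A)\delta(y_m)$ is at most $K\rho$, and
\[
B(y_m,3\kappa\delta(y_m))\subset B(w,r_m)\subset B\bigl(y_m,(3\kappa+2A)\delta(y_m)\bigr).
\]
Thus $G(y_m)^q\le C\delta(y_m)^{-s}N(w)$. Since $s<q$, \eqref{e.decay} and \eqref{e.sum} yield
\begin{equation}\label{e.N}
|u(x)|\le C\rho\,\M_{q,\kappa\rho}g(x)+C\rho^{1-s/q}N(w)^{1/q}\qquad\text{for all }w\in\partial_{\theta,A}(x).
\end{equation}

It remains to choose $w$. All balls in the definition of $N(w)$ lie in $U=B(x,(K+A)\rho)$. Write $E=\rho^s\fint_Ug^q\,d\mu$. By Lemma~\ref{l.visdoubling}, the radii $r\ge\rho/5$ contribute at most $C_1E$ to $N(w)$. Suppose that $\Lambda>C_1E$ and that $N(w)>\Lambda$ for all $w\in\partial_{\theta,A}(x)$. Then each such $w$ has a radius $r_w<\rho/5$ with
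\[
r_w^{-s}\mu(B(w,r_w))<\Lambda^{-1}\int_{B(w,r_w)}g^q\,d\mu.
\]
The $5r$-covering theorem in $\overline X$, Lemma~\ref{l.visdoubling} and \eqref{e.visible} give
\[
c\rho^{-s}\mu(B(x,\rho))\le\Ha^{-s}_\rho\bigl(\partial_{\theta,A}(x)\bigr)\le C\Lambda^{-1}\int_Ug^q\,d\mu,
\]
so $\Lambda\le C_2E$. Consequently $\inf_wN(w)\le\max\{C_1,C_2\}E$. By \eqref{e.N}, we conclude that $|u(x)|\le C\rho\,\M_{q,(K+A+1)\rho}g(x)$.
\end{proof}

\section{Key theorem for self-improvement}\label{s.key}

The following theorem reduces visibility to an inequality for one function of a real variable. It uses neither a Poincar\'e inequality nor the oscillation condition.

\begin{theorem}\label{t.key}
Assume that $\Omega$ satisfies a pointwise $Y$-Hardy inequality with constants $\CH$ and $\kappa$. Let $s>0$, $D=D_{4\kappa}$ and $\Theta\ge\max\{D^3,2^s\}$. Suppose that there is a continuous nonincreasing function $f\colon[0,\infty)\to[0,\infty)$ such that
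\begin{equation}\label{e.test}
\int_0^1f(t)\,dt>\CH\|f_\Theta\|_Y,\qquad\text{where }f_\Theta(\tau)=f\bigl((\tau/\Theta)^{1/s}\bigr).
\end{equation}
Then $\Omega$ is $s$-visible.
\end{theorem}

\begin{proof}
Fix $0<\theta\le1/2$. By \eqref{e.test}, there are $0<\eps<1/2$ and $\eta>0$ such that
\begin{equation}\label{e.I}
I:=\int_\eps^1f(t)\,dt>\CH\bigl(\eta+\|f_\Theta\|_Y\bigr).
\end{equation}
Set $L=I/\eta$ and $A=4(L+1)/\eps$. Given a Borel function $h\colon X\to[0,\infty]$ and $\lambda>0$, we call a point $y\in\Omega$ \emph{good} if
\[
\M_{1,2\kappa\delta(y)}h(y)\le\lambda\,\delta(y)^{-s}.
\]
We will show that from each good point one can reach another good point closer to the boundary. Iterating this, with $h$ built from a cover of the visible boundary, will prove \eqref{e.visible}.

\medskip
\emph{Step 1: a test function.} Let $x\in\Omega$ and $\rho=\delta(x)$. Put $Z=\{y\in X:\delta(y)>\eps\rho/2\}$ and $\sigma=\theta\eps\rho/2$. For $y\in Z$, let $\ell(y)\in[0,\infty]$ be the infimum of $\sum_id(z_i,z_{i+1})$ over all finite sequences $x=z_0,\dots,z_m=y$ in $Z$ whose steps are shorter than $\sigma$. Then $\ell(x)=0$ and
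\begin{equation}\label{e.ell}
\ell(y')\le\ell(y)+d(y,y')\qquad\text{if }y,y'\in Z\text{ and }d(y,y')<\sigma.
\end{equation}
In particular, the set
\[
R=\{y\in Z:\delta(y)\ge\eps\rho,\ \ell(y)\le L\rho\}
\]
is closed in $X$. Define $\Phi(t)=\rho\int_\eps^{\min\{t/\rho,1\}}f$ for $t\ge\eps\rho$, and $\Phi(t)=0$ for $t<\eps\rho$. Let
\[
u(y)=\max\{\Phi(\delta(y))-\eta\ell(y),0\}\quad\text{for }y\in Z,\qquad u=0\quad\text{in }X\setminus Z.
\]
Then $u(x)=I\rho$. Since $\Phi\le I\rho=\eta L\rho$, the function $u$ vanishes outside $R$.

Let $d(y,y')<\sigma$. If both points are in $Z$, then \eqref{e.ell} gives
\[
|u(y)-u(y')|\le|\Phi(\delta(y))-\Phi(\delta(y'))|+\eta\,d(y,y').
\]
Otherwise $\delta<\eps\rho$ at both points, and $u(y)=u(y')=0$. As $u$ is bounded, it follows that $u\in\Lip_0(\Omega)$. Moreover, $\Lip u\le f(\delta/\rho)+\eta$ on $R$, and $\Lip u=0$ outside the closed set $R$. Hence $\eta+g$ is a bounded upper gradient of $u$, where
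\[
g=f(\delta/\rho)\one_R.
\]
The Hardy inequality at $x$ gives $I\le\CH(\eta+\M_{Y,\kappa\rho}g(x))$. By \eqref{e.I},
\begin{equation}\label{e.large}
\M_{Y,\kappa\rho}g(x)>\|f_\Theta\|_Y.
\end{equation}

\medskip
\emph{Step 2: if $x$ is good, then $R$ contains a good point $x'$ with $\delta(x')\le\rho/2$.} Suppose not. Let $B=B(x,r)$ with $0<r<\kappa\rho$, and put $R_t=\{y\in R:\delta(y)\le t\rho\}$. We claim that
\begin{equation}\label{e.layers}
\mu(R_t\cap B)\le\Theta t^s\mu(B)\qquad\text{for all }t>0.
\end{equation}
This is trivial if $\Theta t^s\ge1$, and in particular if $t>1/2$. Let $t\le1/2$. No point $y\in R_t\cap B$ is good, so each has a radius $r_y<2\kappa\delta(y)\le\kappa\rho$ with
\[
\fint_{B(y,r_y)}h\,d\mu>\Lambda:=\lambda(t\rho)^{-s}.
\]
If $r_y>r$ for some such $y$, then $B(y,r_y)\subset B(x,2r_y)\subset B(y,3r_y)$. Since $x$ is good and $2r_y<2\kappa\rho$,
\[
\Lambda<D^2\fint_{B(x,2r_y)}h\,d\mu\le D^2\lambda\rho^{-s}.
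\]
Thus $\Theta t^s\ge D^2t^s>1$, and \eqref{e.layers} holds. In the remaining case all the balls $B(y,r_y)$ lie in $2B$. Lemma~\ref{l.cover} and the goodness of $x$ then give
\[
\mu(R_t\cap B)\le D^2\Lambda^{-1}\int_{2B}h\,d\mu\le D^2t^s\mu(2B)\le D^3t^s\mu(B).
\]
This proves \eqref{e.layers}.

Since $f$ is nonincreasing, $\{g>f(t)\}\subset R_t$. Taking $t=(\tau/\Theta)^{1/s}$ in \eqref{e.layers}, we obtain $g_B^*(\tau)\le f_\Theta(\tau)$ for $0<\tau<1$. This holds for all the balls $B$ considered, which contradicts \eqref{e.large}.

\medskip
\emph{Step 3: a chain through good points.} Let $x$ be good. Repeating Steps 1 and 2, we obtain good points $x_0=x,x_1,x_2,\dots$ with
\begin{equation}\label{e.ratio}
\eps\delta(x_k)\le\delta(x_{k+1})\le\delta(x_k)/2.
\end{equation}
By the definition of $R$, the point $x_k$ is joined to $x_{k+1}$ by a finite sequence of total length at most $(L+1)\delta(x_k)$. Each point $z$ of this sequence satisfies
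\[
\eps\delta(x_k)/2<\delta(z)\le(L+2)\delta(x_k),
\]
and the step from $z$ is shorter than $\theta\eps\delta(x_k)/2<\theta\delta(z)$. Concatenate these sequences. By \eqref{e.ratio}, the length remaining after a point $z$ of the $k$th piece is at most $2(L+1)\delta(x_k)\le A\delta(z)$. We have therefore constructed a $(\theta,A)$-chain from $x$. Its limit $w$ belongs to $\partial_{\theta,A}(x)$, and $d(x_k,w)\le A\delta(x_k)$ for all $k$.

\medskip
\emph{Step 4: the content estimate.} Let $x\in\Omega$ be arbitrary and $\rho=\delta(x)$. Consider a cover of $\partial_{\theta,A}(x)$, possibly empty, with centers $w_i\in\partial_{\theta,A}(x)$ and radii $r_i\le\rho$. Assume, as we may, that
\[
S=\sum_ir_i^{-s}\mu(B(w_i,r_i))<\infty.
\]
We must show that $S\ge c\rho^{-s}\mu(B(x,\rho))$. If some $r_i>\rho/4$, then $B(x,\rho)\subset B(w_i,4(A+1)r_i)$, and the estimate follows from Lemma~\ref{l.visdoubling}. So assume that all $r_i\le\rho/4$, and set
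\[
h=\sum_ir_i^{-s}\one_{B(w_i,2r_i)}.
\]
Lemma~\ref{l.visdoubling} gives $\int_Xh\,d\mu\le CS$. Since $\delta<2r_i\le\rho/2$ in $B(w_i,2r_i)$, the function $h$ vanishes in $B(x,\rho/2)$. Hence $x$ is good for every
\[
\lambda>\lambda_0:=\frac{\rho^s}{\mu(B(x,\rho/2))}\int_Xh\,d\mu.
\]
Fix such a $\lambda$, and let $x_k$ and $w$ be given by Step 3. There is $i$ with $d(w,w_i)<r_i$. Let $k$ be the first index with $\delta(x_k)\le r_i/(2A)$. Then $k\ge1$, and \eqref{e.ratio} gives $\delta(x_k)>\eps r_i/(2A)$. Furthermore,
\[
B(x_k,\delta(x_k))\subset B(w,r_i)\subset B(w_i,2r_i).
\]
Since $x_k$ is good,
\[
r_i^{-s}\le\fint_{B(x_k,\delta(x_k))}h\,d\mu\le\lambda\,\delta(x_k)^{-s},
\]
so $\lambda\ge(\eps/(2A))^s$. Letting $\lambda\downarrow\lambda_0$ and using doubling at $x$, we obtain $S\ge c\rho^{-s}\mu(B(x,\rho))$. This proves \eqref{e.visible}.
\end{proof}

\section{Main results}\label{s.main}

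We now combine Theorem~\ref{t.key} with Lemma~\ref{l.sufficient}. The only standing assumptions are those in the first paragraph of Section~\ref{s.notation}.

\begin{theorem}\label{t.main}
Let $1<p<\infty$. Then $\Omega$ satisfies a pointwise $p$-Hardy inequality if and only if it satisfies the $p$-oscillation condition and $s(\Omega)<p$. Moreover, if the Hardy inequality holds with constants $\CH$ and $\kappa$, then $s(\Omega)\le p-\eps_0$, where
\begin{equation}\label{e.gap}
\eps_0=\frac{p-1}{(p\,\Theta\,\CH^p)^{1/(p-1)}},\qquad\Theta=\max\{D_{4\kappa}^3,2^p\}.
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{l.osc} and~\ref{l.sufficient}, only the last assertion needs a proof. Since $\CH\ge1$, we have $\eps_0<p-1$. Let $p-\eps_0<s<p$, so that $s>1$, and put
\[
b=\frac{s-1}{p-1},\qquad J=\frac1{1-b}=\frac{p-1}{p-s},\qquad f(t)=\max\{t,a\}^{-b},
\]
where $a>0$. Then $\int_0^1f\,dt\to J$ as $a\to0$. Since $1-bp/s=1/(sJ)>0$,
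\[
\|f_\Theta\|_{L^p}^p\le\Theta^{bp/s}\int_0^1\tau^{-bp/s}\,d\tau\le p\,\Theta J.
\]
The inequality $p-s<\eps_0$ is equivalent to $J>\CH(p\,\Theta J)^{1/p}$. Thus \eqref{e.test} holds with $Y=L^p$ for small $a$, and $\Omega$ is $s$-visible by Theorem~\ref{t.key}. Finally let $s\downarrow p-\eps_0$.
\end{proof}

\begin{theorem}\label{t.improve}
Let $1<p<\infty$, and assume that $\Omega$ satisfies a pointwise $p$-Hardy inequality. Then the following conditions are equivalent:
\begin{itemize}
\item[(A)] $\Omega$ satisfies a pointwise $q$-Hardy inequality for some $1\le q<p$;
\item[(B)] $\Omega$ satisfies the $p_0$-oscillation condition for some $1\le p_0<p$.
\end{itemize}
If {\rm(B)} holds, then the pointwise $q$-Hardy inequality holds for every $q\ge p_0$ with $q>s(\Omega)$, and in particular for every $q\ge p_0$ with $q>p-\eps_0$. It fails whenever $1<q\le s(\Omega)$.
\end{theorem}

\begin{proof}
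Lemma~\ref{l.osc} shows that (A) implies (B). If (B) holds, then the $q$-oscillation condition holds for all $q\ge p_0$. The remaining assertions follow from Lemma~\ref{l.sufficient} and Theorem~\ref{t.main}.
\end{proof}

\begin{remark}\label{r.compare}
Condition (B) follows from a local $p_0$-Poincar\'e inequality by Lemma~\ref{l.osc}. It also holds for the $p_0$-Poincar\'e weights of \cite{ELV}, by the approximation lemma in Section~3 of that paper. Thus Theorem~\ref{t.improve} contains the self-improvement theorems of \cite{EV} and \cite{ELV} for pointwise Hardy inequalities.

To compare constants with \cite{EV}, let $\mu$ be $D$-doubling, and let the Hardy inequality hold with constant $\CH$ for the noncentered maximal function. The noncentered function lies between $\M_{p,r}g$ and $D^{2/p}\M_{p,2r}g$, so \eqref{e.hardy} holds with constant $D^{2/p}\CH$. Using $\Theta\le2^pD^3$, $p^{1/(p-1)}\le e$, and $et\le e^t$ with $t=p/(p-1)$, we get
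\[
\eps_0\ge\frac{p}{(2e\CH)^{p/(p-1)}D^{5/(p-1)}}.
\]
The gain in \cite{EV} is slightly less than the same expression with $32$ in place of $2e$, and it is subject to the restriction $q>p/2$.
\end{remark}

We next show how far the Hardy inequality in the hypothesis can be weakened.

\begin{theorem}\label{t.ri}
Let $1<p<\infty$, and let $Y$ be a rearrangement-invariant Banach function space on $(0,1)$.
\begin{itemize}
\item[(i)] Suppose that $Y\not\subset L^{p,1}$ and that $\Omega$ satisfies a pointwise $Y$-Hardy inequality. Then $s(\Omega)<p$. If $\Omega$ also satisfies the $p_0$-oscillation condition for some $p_0<p$, then it satisfies a pointwise $q$-Hardy inequality for some $q<p$.
\item[(ii)] Suppose that $Y\subset L^{p,1}$. Then there is an open set, in a complete doubling space with a $1$-Poincar\'e inequality, that satisfies a pointwise $Y$-Hardy inequality but no pointwise $p$-Hardy inequality.
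\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) is proved in Example~\ref{x.halfline}. For (i), choose a nonincreasing $h\in Y$ with $h\ge0$ and $\|h\|_{L^{p,1}}=\infty$. Extend $h$ by zero to $[1,\infty)$, and set
\[
h_m(\tau)=m\int_\tau^{\tau+1/m}\min\{h(t),m\}\,dt,\qquad\tau\ge0.
\]
These functions are continuous and nonincreasing, they vanish on $[1,\infty)$, and $h_m\le h$ on $(0,1)$. They converge to $h$ almost everywhere, so $\|h_m\|_{L^{p,1}}\to\infty$ by Fatou's lemma. With $\Theta$ as in \eqref{e.gap}, fix $m$ such that
\[
\Theta^{-1/p}\|h_m\|_{L^{p,1}}>\CH\|h\|_Y.
\]
For $1<s<p$, let $f(t)=h_m(\Theta t^s)$. Then $f_\Theta=h_m$ and
\[
\int_0^1f(t)\,dt=\Theta^{-1/s}\|h_m\|_{L^{s,1}}\longrightarrow\Theta^{-1/p}\|h_m\|_{L^{p,1}}\qquad\text{as }s\uparrow p.
\]
Hence \eqref{e.test} holds for some $s<p$, and $s(\Omega)<p$ by Theorem~\ref{t.key}. The last claim in (i) follows from Lemma~\ref{l.sufficient}.
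\end{proof}

Part (i) applies to the Lorentz spaces $L^{p,r}$ with $1<r<p$ and to the Zygmund spaces $L^p(\log L)^a$ with $0<a\le p-1$. Their norms are larger than the $L^p$-norm, so the corresponding Hardy inequalities are a priori weaker than \eqref{e.hardy}.

We turn to distance weights in $\R^n$. Let $\partial_A(x)$ be the set of endpoints $w\in\partial\Omega$ of rectifiable curves that start at $x$, lie in $\Omega$ apart from $w$, and satisfy the John condition: the length from any point $z$ of the curve to $w$ is at most $A\delta(z)$. Up to a change of $A$, this is the visual boundary of \cite{KL}. Let $\Ha^\lambda_\infty$ denote the usual $\lambda$-dimensional Hausdorff content.

\begin{corollary}\label{c.euclid}
Let $\emptyset\ne\Omega\subsetneq\R^n$ be open, $1<p<\infty$ and $\beta\ge0$. The following conditions are equivalent:
\begin{itemize}
\item[(A)] There are $C>0$ and $\kappa\ge1$ such that, for all $u\in\Lip_0(\Omega)$ and $x\in\Omega$,
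\[
|u(x)|\le C\delta(x)^{1-\beta/p}\sup_{0<r<\kappa\delta(x)}\biggl(\fint_{B(x,r)}|\nabla u|^p\delta^\beta\,dy\biggr)^{1/p}.
\]
\item[(B)] There are $\lambda\ge0$ with $\lambda>n-p+\beta$, and constants $A\ge1$ and $c>0$, such that $\Ha^\lambda_\infty(\partial_A(x))\ge c\,\delta(x)^\lambda$ for all $x\in\Omega$.
\end{itemize}
In particular, the validity of {\rm(A)} depends on $p$ and $\beta$ only through $p-\beta$.
\end{corollary}

\begin{proof}
Let $d\mu=\delta^\beta\one_\Omega\,dy$. For $x\in\Omega$ and $r\le K\delta(x)$, the measure $\mu(B(x,r))$ is comparable to $\delta(x)^\beta r^n$. Hence \eqref{e.doubling} holds. The weight is comparable to a constant in $B(x,\delta(x)/2)$, so $\Omega$ supports a local $1$-Poincar\'e inequality. Every upper gradient of $u$ is at least $|\nabla u|$ almost everywhere, and $\Lip u=|\nabla u|$ almost everywhere. Thus (A) is the pointwise $p$-Hardy inequality for $\mu$. By Lemma~\ref{l.osc} and Theorem~\ref{t.main}, it is equivalent to $s(\Omega)<p$.

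Joining consecutive points of a chain by segments shows that $\partial_{\theta,A}(x)\subset\partial_{2A}(x)$. Conversely, on a John curve we let $z_{i+1}$ follow $z_i$ at arc length $\theta\delta(z_i)$. Each step multiplies the remaining length by at most $1-\theta/A$, so $\partial_A(x)\subset\partial_{\theta,A}(x)$.

For $w\in\partial_{\theta,A}(x)$ and $r\le\delta(x)$, Lemma~\ref{l.visdoubling} shows that $\mu(B(w,r))$ is comparable to $r^{n+\beta}$. Therefore, for $0<s\le n+\beta$, $s$-visibility is equivalent to the content bound in (B) with $\lambda=n+\beta-s$. The restriction on the radii is immaterial, since a ball of radius greater than $\delta(x)$ contributes at least $\delta(x)^\lambda$. For $s>n+\beta$, $s$-visibility implies that the sets $\partial_A(x)$ are nonempty for some $A$, which is the bound with $\lambda=0$. As the bound becomes weaker when $\lambda$ decreases, (B) is equivalent to $s(\Omega)<p$.
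\end{proof}

We close with three examples. The first shows that self-improvement can fail in a compact geodesic doubling space.

\begin{example}\label{x.closed}
Let $1<p<\infty$, $X=[-1,1]$ and $\Omega=[-1,1)$, and let $d\mu=\omega\,dt$ with
\[
\omega(t)=|t|^{p-1}\log^p(e/|t|).
\]
The weight is bounded and comparable to a nondecreasing doubling function of $|t|$, so $\mu$ is doubling. The function $\omega^{-1/(p-1)}$ is integrable on $X$ and bounded near $1$. Hence $\int_x^1\omega^{-1/(p-1)}\,dt\le C\delta(x)$, and H\"older's inequality gives
\[
|u(x)|\le\int_x^1g\,dt\le C\delta(x)^{1-1/p}\biggl(\int_x^1g^p\,d\mu\biggr)^{1/p}\le C\delta(x)\M_{p,2\delta(x)}g(x).
\]
Now let $0<a<1$, and let $u$ equal $1$ on $[-1,0]$, vanish on $[a,1]$, and be affine on $[0,a]$. For its upper gradient $g=a^{-1}\one_{[0,a]}$, for $q<p$ and for all $r>0$,
\[
\bigl(\M_{q,r}g(-1)\bigr)^q\le\frac{\mu([0,a])}{a^q\mu([-1,0])}\le Ca^{p-q}\log^p(e/a).
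\]
This tends to zero as $a\to0$, while $u(-1)=1$. The pointwise $q$-Hardy inequality thus holds exactly for $q\ge p$.
\end{example}

The second example proves Theorem~\ref{t.ri}(ii) and the sharpness of \eqref{e.gap}.

\begin{example}\label{x.halfline}
Let $s\ge1$, $X=[0,\infty)$, $\Omega=(0,\infty)$ and $d\mu=t^{s-1}\,dt$. The substitution $t\mapsto(t+x)/2$ shows that $\mu$ is $2^s$-doubling. Since the weight is nondecreasing, Fubini's theorem gives $\int_B|u-u(b)|\,d\mu\le|B|\int_Bg\,d\mu$ for each interval $B$ with right endpoint $b$. So $X$ supports a $1$-Poincar\'e inequality. The visible boundary is always $\{0\}$, and $\mu(B(0,r))=r^s/s$. Hence $s(\Omega)=s$.

For $x>0$, the map $t\mapsto(t/(2x))^s$ sends the normalized measure on $B=B(x,x)$ to Lebesgue measure on $(0,1)$. The Hardy--Littlewood rearrangement inequality gives, for $u\in\Lip_0(\Omega)$,
\begin{equation}\label{e.halfline}
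|u(x)|\le\int_0^{2x}g\,dt=\frac{2x}s\int_0^1g(2x\tau^{1/s})\tau^{1/s-1}\,d\tau\le2x\,\|g_B^*\|_{L^{s,1}}.
\end{equation}
Take $s=p>1$. An inclusion $Y\subset L^{p,1}$ of Banach function spaces is automatically continuous, so it yields the pointwise $Y$-Hardy inequality. The pointwise $p$-Hardy inequality fails by Theorem~\ref{t.main}. This proves Theorem~\ref{t.ri}(ii).

Now take $1\le s<p$. By \eqref{e.halfline} and H\"older's inequality, \eqref{e.hardy} holds with $\kappa=2$ and
\[
\CH=2s^{-1/p}\Bigl(\frac{p-1}{p-s}\Bigr)^{(p-1)/p}.
\]
Since $\Theta\le8^p$, it follows that
\[
\eps_0\le p-s(\Omega)=(p-1)\Bigl(\frac{2^p}{s\,\CH^p}\Bigr)^{1/(p-1)}\le e\,16^{p/(p-1)}\eps_0.
\]
As $s\uparrow p$, the constant $\CH$ tends to infinity while the doubling and Poincar\'e constants stay bounded. The power of $\CH$ in \eqref{e.gap} is therefore optimal. We do not claim that the dependence on the doubling constant is optimal.
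\end{example}

The last example shows that the oscillation condition is strictly weaker than a local Poincar\'e inequality.

\begin{example}
Let $X\subset\R^2$ be the union of the arcs $\{(t,0):0\le t\le1\}$ and $\{(t,t^2):0\le t\le1\}$, with the Euclidean metric and length measure, and let $\Omega=X\setminus\{(0,0)\}$. Integrating $g$ along the arc from $x$ to the origin gives the pointwise $1$-Hardy inequality, and hence every oscillation condition. On the other hand, fix $\lambda\ge1$ and let $B=B((t,0),2t^2)$ with $t$ small. There is a Lipschitz function on $X$ that equals $0$ on the first arc and $1$ on the part of the second arc near $\lambda B$. It is not almost everywhere constant in $B$, but $\Lip u=0$ in $\lambda B$. Thus no local Poincar\'e inequality holds, whatever the exponent.
\end{example}

\begin{thebibliography}{99}

\bibitem{Az} J.~Azzam, \emph{Accessible parts of the boundary for domains with lower content regular complements}, Ann. Acad. Sci. Fenn. Math. 44 (2019).

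\bibitem{BS} C.~Bennett and R.~Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BMS} J.~Bj\"orn, P.~MacManus and N.~Shanmugalingam, \emph{Fat sets and pointwise boundary estimates for $p$-harmonic functions in metric spaces}, J. Anal. Math. 85 (2001), 339--369.

\bibitem{CV} J.~Canto and A.~V. V\"ah\"akangas, \emph{The Haj{\l}asz capacity density condition is self-improving}, arXiv:2108.09077.

\bibitem{DeJ} N.~DeJarnette, \emph{Self-improving Orlicz--Poincar\'e inequalities}, Ph.D. thesis, University of Illinois at Urbana-Champaign.

\bibitem{E} S.~Eriksson-Bique, \emph{Alternative proof of Keith--Zhong self-improvement and connectivity}, Ann. Acad. Sci. Fenn. Math. 44 (2019); arXiv:1610.02129.

\bibitem{EGKS} S.~Eriksson-Bique, R.~Gibara, R.~Korte and N.~Shanmugalingam, \emph{Traces of Newton--Sobolev functions on the visible boundary of domains in doubling metric measure spaces supporting a $p$-Poincar\'e inequality}, arXiv:2308.09800.

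\bibitem{ELV} S.~Eriksson-Bique, J.~Lehrb\"ack and A.~V. V\"ah\"akangas, \emph{Self-improvement of weighted pointwise inequalities on open sets}, J. Funct. Anal. 279 (2020); arXiv:2002.11520.

\bibitem{EV} S.~Eriksson-Bique and A.~V. V\"ah\"akangas, \emph{Self-improvement of pointwise Hardy inequality}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1810.07614.

\bibitem{GK} R.~Gibara and R.~Korte, \emph{Accessible parts of the boundary for domains in metric measure spaces}, Ann. Fenn. Math. 47 (2022).

\bibitem{Ha} P.~Haj{\l}asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. 127 (1999), 417--423.

\bibitem{He} J.~Heinonen, \emph{Lectures on Analysis on Metric Spaces}, Springer, 2001.

\bibitem{HK} J.~Heinonen and P.~Koskela, \emph{Quasiconformal maps in metric spaces with controlled geometry}, Acta Math. 181 (1998), 1--61.

\bibitem{KM} J.~Kinnunen and O.~Martio, \emph{Hardy's inequalities for Sobolev functions}, Math. Res. Lett. 4 (1997), 489--500.

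\bibitem{KLT} R.~Korte, J.~Lehrb\"ack and H.~Tuominen, \emph{The equivalence between pointwise Hardy inequalities and uniform fatness}, Math. Ann. 351 (2011), 711--731.

\bibitem{KL} P.~Koskela and J.~Lehrb\"ack, \emph{Weighted pointwise Hardy inequalities}, J. Lond. Math. Soc. (2) 79 (2009), 757--779.

\bibitem{KNN} P.~Koskela, D.~Nandi and A.~Nicolau, \emph{Accessible parts of boundary for simply connected domains}, Proc. Amer. Math. Soc. 146 (2018).

\bibitem{L09} J.~Lehrb\"ack, \emph{Necessary conditions for weighted pointwise Hardy inequalities}, Ann. Acad. Sci. Fenn. Math. 34 (2009), 437--446.

\bibitem{L14} J.~Lehrb\"ack, \emph{Weighted Hardy inequalities beyond Lipschitz domains}, Proc. Amer. Math. Soc. 142 (2014), 1705--1715.

\bibitem{LTV} J.~Lehrb\"ack, H.~Tuominen and A.~V. V\"ah\"akangas, \emph{Self-improvement of uniform fatness revisited}, Math. Ann. 368 (2017); arXiv:1512.06514.

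\bibitem{Le} J.~L. Lewis, \emph{Uniformly fat sets}, Trans. Amer. Math. Soc. 308 (1988), 177--196.

\end{thebibliography}

\end{document}
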